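# Recycling Pre-Marked Vertices: Zero Forcing Has No Constant-Factor Approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** *Zero Forcing* asks for a smallest set of marked vertices from which a whole graph becomes marked, where a marked vertex may force its only unmarked neighbor. We show that the problem is NP-hard to approximate within every constant factor, even on graphs of maximum degree four. Unless NP has quasi-polynomial-time algorithms, it cannot be approximated within $(\log n)^{1/2-\varepsilon}$. Under the Exponential Time Hypothesis, it cannot be approximated within $c\sqrt{\log n/\log\log n}$ for some $c>0$. Our reduction uses pre-marked vertices as gates and then removes them by letting many copies of an instance share their cost. The same bounds hold for *Power Dominating Set* on graphs of maximum degree four, for *Skew Forcing* on subcubic bipartite graphs, and for the imbalance and the brush number of a graph.

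## 1 Introduction

*Zero Forcing* is based on a single rule: a marked vertex with exactly one unmarked neighbor may force that neighbor, which then becomes marked. The zero forcing number $Z(G)$ is the least number of initially marked vertices from which this rule marks all of $G$. It arose as an upper bound on the maximum nullity of a graph [3] and in quantum control [9]. It is also the least number of leaders that make a network strongly structurally controllable [20].

Computing $Z(G)$ is NP-hard [1, 26], and the problem remains difficult on cubic graphs [11]. Much less is known about approximation. Given a path decomposition of width $w$, Cameron, Janssen, Mathew and Zhang [10] achieve ratio $w+1$. A recent survey lists approximation guarantees for leader selection among the open challenges of that area [4]. To our knowledge, no earlier result excludes a constant ratio.

Two close relatives are known to be very hard. In *Power Dominating Set (PDS)*, selecting a vertex also marks its neighbors. Aazami and Stilp [2] rule out ratio $2^{\log^{1-\varepsilon}n}$ for PDS under a standard assumption, using graphs of unbounded degree. In *Pre-Marked Zero Forcing*, a given set of vertices is marked for free. Göttlicher, Hofmann and Niederbudde [14] show that this variant is $W[P]$-complete.

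The key idea of [14], which builds on [7], is that a pre-marked vertex is a logic gate: it waits until all its neighbors but one are marked and then forces the last. They assemble circuits from such gates, use many copies of a graph to control where a solution selects vertices, and remove the pre-marked vertices in a separate step. That step needs a rule that forces at least two neighbors at once. Since ordinary Zero Forcing is fixed-parameter tractable [1], it has no such step that preserves the solution size, unless $\mathrm{FPT}=W[P]$. Simply selecting all gates does not help for approximation either, because their cost hides the gap.

Several other problems are related. Forcing in bipartite graphs corresponds to uniquely restricted matchings [13, 25]. Mishra [19] proves hardness of approximation for the size of such a matching, whereas we need to approximate the number of vertices it misses. *Directed Feedback Vertex Set (DFVS)* has no constant-factor approximation under the Unique Games Conjecture [15, 24], and a recent preprint proves this under $\mathrm P\ne\mathrm{NP}$ [21]. Finally, *Imbalance* asks for a vertex ordering that splits each neighborhood as evenly as possible. It is NP-hard [6], and its optimum is twice the brush number [12]. The $13/8$-approximation in [6] concerns a different objective, which charges each vertex for the larger side of its neighborhood.

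**Table 1.** Our results. For every row we exclude all constant ratios if $\mathrm P\neq\mathrm{NP}$, ratio $(\log n)^{1/2-\varepsilon}$ if $\mathrm{NP}\not\subseteq\mathrm{QP}$, and ratio $c\sqrt{\log n/\log\log n}$ under ETH.

| Problem | Graph class | Result |
|---|---|---|
| Zero Forcing | maximum degree 4 | Theorem 10 |
| Power Dominating Set | maximum degree 4 | Theorem 12 |
| Skew Forcing | bipartite, maximum degree 3 | Theorem 12 |
| Imbalance, brush number | simple graphs | Theorem 12 |

We obtain the bounds in Table 1 through the pre-marked variant studied in [14], with gates that resemble theirs. There are two new ingredients. First, if an instance has exactly as many gates as other vertices, the gates can be *recycled*: each copy of the instance marks the gates of the next copy, so they are paid for only once. Second, we construct hard instances that obey this exact count. The gates left over by a successful test of an exact cover go on to force other vertices, and a $t$-dimensional grid arranges that only an $O(1/\sqrt t)$ fraction is wasted.

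Apart from the existence of a constant gap for exact cover, which follows from the PCP theorem, our proofs are elementary and self-contained. Our framework also contains DFVS, so the constant-factor bound can alternatively be derived from Section 3 and [21]. The two growing bounds do not follow from that result.

Section 2 fixes the terminology. Section 3 introduces balanced forcing and reduces it to Zero Forcing. Section 4 constructs the gap for balanced forcing. Section 5 derives the lower bounds, and Section 6 closes with open questions.

## 2 Preliminaries

Graphs are finite, undirected and simple unless stated otherwise. We write $n$ for the number of vertices of the graph given to an approximation algorithm, and $\langle\cdot,\cdot\rangle$ for the standard inner product.

**Forcing Problems.** A set $S\subseteq V(G)$ is a *zero forcing set* if marking $S$ and applying the forcing rule exhaustively marks all vertices. We apply forces one at a time. Their order does not affect the final marked set, and marking additional vertices never makes that set smaller. A vertex that has forced has no unmarked neighbor left. Hence each vertex forces at most once, and each edge carries at most one force.

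The *power domination number* $\gamma_P(G)$ is the least size of a set $S$ whose closed neighborhood is a zero forcing set. In *Skew Forcing* [16], unmarked vertices may force as well; we denote the optimum by $Z^-(G)$.

In a linear ordering of the vertices, the *imbalance* of a vertex is the absolute difference between its numbers of edges to earlier and to later vertices. The imbalance $\operatorname{imb}(G)$ is the minimum, over all orderings, of the sum of these values.

**Hardness of Approximation.** An algorithm has *ratio* $r(n)$ if it returns a number between the optimum and $r(n)$ times the optimum. Our bounds therefore also apply to algorithms that return a solution. The class QP contains the problems solvable in deterministic quasi-polynomial time. The *Exponential Time Hypothesis (ETH)* [17] implies that 3-SAT with $v$ variables cannot be solved in time $2^{o(v)}$.

We reduce from the following consequence of Petrank's theorem on bounded three-dimensional matching.

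**Theorem 1 (Petrank [22]).** *There are constants $\delta>0$ and $B$ for which the following promise problem is NP-hard. The input is a set $W$ and a family $\mathcal F$ of three-element subsets of $W$, with every element in at most $B$ triples.*

- *In a yes-instance, some subfamily of $\mathcal F$ partitions $W$.*
- *In a no-instance, every subfamily of pairwise disjoint triples leaves at least $\delta|W|$ elements uncovered.*

We assume that $W$ is nonempty and that every element lies in some triple, since all other inputs are trivial to decide.

## 3 The Balanced Forcing Framework

A *balanced instance* is a bipartite graph $H$ with sides $P$ and $U$ of equal size. The vertices in $P$ are pre-marked and are called *gates*. The *deficiency* $d(H)$ is the least size of a set $S\subseteq U$ such that $P\cup S$ is a zero forcing set of $H$. In this section, we show that approximating $d(H)$ reduces to approximating the zero forcing number.

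It is convenient to record forces instead of selected vertices. In any bipartite graph with sides $P$ and $U$, a *forcing sequence* is a list
$$(p_1,u_1),\dots,(p_\ell,u_\ell)$$
of vertex-disjoint edges, with $p_i\in P$ and $u_i\in U$, such that $p_i$ is not adjacent to $u_j$ whenever $i<j$. We call $p_i$ and $u_i$ *partners*, and say that the sequence *misses* every vertex that does not occur in it. These are ordered uniquely restricted matchings, and the following observation is standard (cf. [13, 25]).

Deleting pairs from a forcing sequence leaves a forcing sequence. Reversing it gives a forcing sequence with the roles of $P$ and $U$ exchanged.

**Lemma 2.** *A longest forcing sequence of a balanced instance $H$ has length $|U|-d(H)$. In particular, it misses $2d(H)$ vertices.*

*Proof.* Given a forcing sequence, select the vertices of $U$ that it misses. Then $p_1,\dots,p_\ell$ can force their partners in this order.

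Conversely, let $P\cup S$ be a zero forcing set. Only gates have unmarked neighbors, so only gates force. When a gate forces, it is not adjacent to any vertex that is forced later. The forces in chronological order thus form a forcing sequence of length $|U|-|S|$. ∎

### 3.1 Instances of Bounded Degree

We reduce degrees by the usual vertex splitting from matching theory.

**Lemma 3.** *Every balanced instance can be transformed in polynomial time into a balanced instance with maximum degree at most three and the same deficiency.*

*Proof.* Let $v$ have degree at least four. Replace $v$ by a path $v',s,v''$. Give two of the old neighbors to $v'$ and the others to $v''$. Each side gains one vertex, and $\sum_x\max(\deg(x)-3,0)$ drops by one, so polynomially many steps suffice.

By Lemma 2, it remains to show that one step increases the length of a longest forcing sequence by exactly one. By symmetry, let $v\in U$.

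*Before the split to after the split.* If a sequence misses $v$, put $(s,v'')$ in front of it. Otherwise it contains a pair $(p,v)$. Say that $p$ is adjacent to $v'$; the other case is symmetric. Replace this pair by $(p,v'),(s,v'')$. No earlier gate is adjacent to $v'$ or $v''$, and $p$ is not adjacent to $v''$, so we obtain a forcing sequence.

*After the split to before the split.* Note that $s$ can only be the partner of $v'$ or $v''$. If at most one of these two occurs in a sequence, delete its pair, if any. Otherwise, say that $(p,v')$ precedes the pair of $v''$. Then $p\neq s$, because $s$ is adjacent to $v''$. Delete the pair of $v''$ and rename $v'$ to $v$. No gate before $p$ is adjacent to $v'$ or $v''$, so none is adjacent to $v$. In both cases we lose at most one pair. ∎

### 3.2 Reducing Balanced Forcing to Zero Forcing

The idea is to place copies of $H$ in series. Once a copy is marked, each vertex on its $U$-side still has its force available and uses it to mark one gate of the next copy. However, a solution could try to run some of these connections backward. We prevent this by tying every two connections together with a ladder.

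Let $H$ be a balanced instance with maximum degree at most three and $m=|P|\ge2$. Fix a bijection $\pi\colon P\to U$ and an order of the unordered pairs of gates. We construct $G$ as follows.

1. Create copies $H_1,\dots,H_m$ of $H$, where $H_i$ has sides $P_i$ and $U_i$. Create one more copy $U_0$ of the set $U$.
2. For each $i\in\{1,\dots,m\}$ and each pair $\{p,p'\}$ of gates, create a *ladder*. It consists of two paths on three vertices, the *rails* of $p$ and of $p'$, and three *rungs* joining their first, middle and last vertices, respectively.
3. For each $i$ and each gate $p$, add edges to form a path called the *track* of $p$. It starts at the copy of $\pi(p)$ in $U_{i-1}$, runs through the $m-1$ rails of $p$ in the fixed order, each from its first to its last vertex, and ends at the copy of $p$ in $P_i$.

*Stage $i$* consists of $H_i$ and its ladders. The stages are pairwise disjoint. The graph $G$ has $O(m^3)$ vertices and maximum degree at most four. Each ladder is joined to the rest of $G$ by four track edges. A force along a track edge is *forward* if it points toward the gate at the end of the track, and *backward* otherwise.

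Fix a zero forcing set $S$ of $G$ and a chronological list of its forces. Call a vertex *exceptional* if it lies in $S$ or never forces. There are $|V(G)|-|S|$ forces, performed by distinct vertices, so at most $2|S|$ vertices are exceptional.

**Lemma 4.** *If a ladder has no exceptional vertex, then each of the four edges joining it to the rest of $G$ carries a force. These forces are all forward or all backward.*

*Proof.* Let $v$ be the first vertex of the ladder to force. Just before it does, every marked vertex of the ladder has been forced from outside and is therefore an end of a rail. So $v$ is an end of a rail, and the middle vertex next to it is unmarked. Since $v$ can force, its neighbor along the rung is marked. Thus two forces enter the ladder at the same end.

Each of the six vertices is forced exactly once and forces exactly once. Hence as many forces leave the ladder as enter it. The two edges at the other end must therefore carry leaving forces. ∎

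**Lemma 5.** *The graph $G$ satisfies $m\,d(H)/4\le Z(G)\le m\,(d(H)+1)$.*

*Proof.* *Balanced forcing to zero forcing.* Select $U_0$ and, in each $U_i$ with $i\geq1$, a copy of an optimal selection for $H$. These are $m+m\,d(H)$ vertices.

Suppose that $U_{i-1}$ and all stages before stage $i$ are marked. Each vertex of $U_{i-1}$ forces the next vertex on its track. Now consider the ladders of stage $i$ in the fixed order. When we reach a ladder, the first vertices of both rails are marked, and so are their predecessors. They force the middle vertices, these force the last vertices, and those force their successors on the tracks.

In the end, all tracks of stage $i$ are marked, including $P_i$. The gates in $P_i$ then have no unmarked neighbor outside $H_i$ and mark $U_i$ as in $H$. By induction, all of $G$ becomes marked.

*Zero forcing to balanced forcing.* Let $S$ be a minimum zero forcing set and fix a stage $i$. Call a gate in $P_i$ *good* if neither the gate nor any vertex of a ladder on its track is exceptional. Each exceptional vertex of the stage prevents at most two gates from being good.

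Consecutive ladders on a track share a track edge. By Lemma 4, all ladders on the track of a good gate thus have the same direction. Any two good gates share a ladder, so this direction is common to all good gates.

If the direction is forward, each good gate is forced by its predecessor on the track. Since it is not exceptional, it later forces a vertex, which must lie in $U_i$. In chronological order, these forces form a forcing sequence of $H_i$.

If the direction is backward, each good gate forces its predecessor. Since it is not exceptional, it has itself been forced, necessarily by a vertex of $U_i$. In reverse chronological order, these pairs form a forcing sequence of $H_i$.

In both cases, Lemma 2 allows at most $m-d(H)$ good gates. The stage therefore contains at least $d(H)/2$ exceptional vertices. Summing over all stages gives $m\,d(H)/2\le2|S|$. ∎

## 4 Hardness of Balanced Forcing

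We first turn an instance $(W,\mathcal F)$ of Theorem 1 into a test gadget that has more gates than other vertices. In a yes-instance, the surplus gates remain free to force outside the gadget. Which gates are free depends on the unknown partition. We then connect many copies of the gadget so that, for every partition, almost all free gates find a vertex to force.

Let $I=\{(X,w): w\in X\in\mathcal F\}$ be the set of *incidences* and let $L=|I|$. Then
$$|W|\le L=3|\mathcal F|\le B|W|.$$

**The Test Gadget.** Order the elements of each triple arbitrarily. The bipartite graph $\Gamma$ consists of the following parts.

- For each triple $X$, there are nine *chain vertices* $u_{X,1},\dots,u_{X,9}$ and six gates $p_{X,1},\dots,p_{X,6}$, called *windows*. The window $p_{X,r}$ is adjacent to $u_{X,r},\dots,u_{X,r+3}$.
- For each element $w$, there is a gate $p_w$ and a vertex $z_w$ that is not a gate.
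- For each incidence $e=(X,w)$, there are two gates $q_e^{+1}$ and $q_e^{-1}$, called *ports*. If $w$ is the $r$-th element of $X$, we add the edges $p_wu_{X,r}$, $\;q_e^{+1}u_{X,6+r}$ and $q_e^{-1}z_w$.

There are $6|\mathcal F|+|W|+2L$ gates and $9|\mathcal F|+|W|$ other vertices. The surplus of gates is exactly $L$.

**Lemma 6.** *In a yes-instance, there is a map $b\colon I\to\{-1,+1\}$ and a forcing sequence of $\Gamma$ that misses exactly the ports $q_e^{b(e)}$ with $e\in I$.*

*Proof.* Let $\mathcal C\subseteq\mathcal F$ partition $W$. Set $b(X,w)=+1$ if $X\in\mathcal C$, and $b(X,w)=-1$ otherwise. We list the pairs in four phases.

1. For each $X\notin\mathcal C$, pair $u_{X,7},u_{X,8},u_{X,9}$ with their adjacent ports. Then list $(p_{X,r},u_{X,r})$ for $r=6,5,\dots,1$.
2. Pair each $p_w$ with its neighbor in the chain of the triple of $\mathcal C$ that contains $w$.
3. For each $X\in\mathcal C$, list $(p_{X,r},u_{X,r+3})$ for $r=1,\dots,6$.
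4. For each incidence $e=(X,w)$ with $X\in\mathcal C$, list $(q_e^{-1},z_w)$.

Whenever a gate is listed, all its neighbors except its partner have been listed before. For phase 2, this holds because the other neighbors of $p_w$ lie in chains of triples outside $\mathcal C$. The listed ports are exactly the ports $q_e^{-b(e)}$, and every other vertex occurs. ∎

**Lemma 7.** *In a no-instance, every forcing sequence of $\Gamma$ misses at least $\delta|W|/3$ vertices that are not ports.*

*Proof.* Call a triple *intact* if all its chain vertices and windows occur in the sequence. In an intact triple, the six windows take six chain vertices as partners. Exactly three chain vertices thus have a partner that is not a window, and their indices lie in $\{1,2,3,7,8,9\}$.

Consider the first window of this triple in the sequence. Its three neighbors other than its partner occur earlier, so their partners are not windows. They lie among four consecutive chain vertices, so their indices are $\{1,2,3\}$ or $\{7,8,9\}$. In the first case, we call the triple $X$ *chosen*; every $p_w$ with $w\in X$ then has its partner in the chain of $X$. In the second case, no $p_w$ has its partner there.

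Each $p_w$ has at most one partner, so the chosen triples are pairwise disjoint. They leave at least $\delta|W|$ elements uncovered. For each uncovered element $w$, either $p_w$ is missed or its partner belongs to a triple that is not intact. Such a triple accounts for at most three elements and contains a missed vertex that is not a port. The claim follows. ∎

**A Nearly Invariant Grid.** We need multiplicities on $\mathbb Z^t$ that barely change under a diagonal step, although most of their weight lies on the coordinate hyperplanes. We obtain them by squaring a slowly varying function. The resulting $\sqrt t$ saving is the one behind Raz's counterexample to strong parallel repetition [23] and the spherical cubes of Kindler, O'Donnell, Rao and Wigderson [18].

For an integer $t\ge2$ and $a\in\mathbb Z^t$, let
$$g(s)=\max(t-|s|,0),\qquad \mu(a)=\prod_{j=1}^t g(a_j)^2,\qquad K=\sum_{a\in\mathbb Z^t}\mu(a).$$

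**Lemma 8.** *The following statements hold.*

1. *$t^{2t}\le K\le t^{3t}$.*
2. *The vectors with at least one zero coordinate have total weight at least $K/2$.*
3. *For every $\tau\in\{-1,+1\}^t$, we have $\sum_a\max\bigl(\mu(a)-\mu(a-\tau),0\bigr)\le K\sqrt{3/t}$.*

*Proof.* Let $\sigma=\sum_{s\in\mathbb Z} g(s)^2=(2t^3+t)/3$. Then $K=\sigma^t$ and $t^2\le 2t^3/3\le\sigma\le t^3$, which gives the first claim.

Under the distribution $\mu/K$, the coordinates are independent, and each is zero with probability $t^2/\sigma\ge1/t$. Since $(1-1/t)^t\le1/2$, the second claim follows.

For the third claim, let $\varphi(a)=\prod_jg(a_j)$ and $\psi(a)=\varphi(a-\tau)$. Both functions have squared Euclidean norm $K$. From $\sum_s(g(s)-g(s\pm1))^2=2t$ we get $\sum_sg(s)g(s\pm1)=\sigma-t$. By Bernoulli's inequality,
$$\langle\varphi,\psi\rangle=K\Bigl(1-\frac t\sigma\Bigr)^t\ge K\Bigl(1-\frac{t^2}{\sigma}\Bigr)\ge K\Bigl(1-\frac3{2t}\Bigr).$$
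Hence $\|\varphi-\psi\|^2\le3K/t$. As $\varphi^2$ and $\psi^2$ have the same total, the sum in the claim equals half of $\sum_a|\varphi(a)^2-\psi(a)^2|$. By Cauchy–Schwarz, it is at most
$$\tfrac12\,\|\varphi-\psi\|\,\|\varphi+\psi\|\le\tfrac12\sqrt{3K/t}\cdot2\sqrt K=K\sqrt{3/t}.\qquad∎$$

**Connecting the Gadgets.** A *state* is a triple $(y,a,i)$ with $y\in I^t$, $a\in\mathbb Z^t$ and $1\le i\le\mu(a)$. There are $\Lambda=L^tK$ states. We construct $H$ as follows.

1. For each state, create a *target* $x(y,a,i)$. Targets are not gates.
2. For each state $(y,a,i)$ in which $a$ has no zero coordinate, create a gate $c(y,a,i)$. Join it to all existing targets $x(y,a+\tau,i)$ with $\tau\in\{-1,+1\}^t$.
3. For each remaining state $(y,a,i)$, let $j$ be the first index with $a_j=0$. Its *group* consists of the $L$ states obtained by replacing $y_j$ with an arbitrary incidence. Create one copy of $\Gamma$ for each group.
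4. For each state $(y,a,i)$ of a group and each sign $s$, join the port $q_{y_j}^{s}$ of that group's gadget to all existing targets $x(y,a+\tau,i)$ with $\tau\in\{-1,+1\}^t$ and $\tau_j=s$.

A group contributes $L$ targets and a gadget with a surplus of $L$ gates. Every other state contributes one target and one gate. Thus $H$ is a balanced instance. It has $O(\Lambda)$ vertices and $O(2^t\Lambda)$ edges, and can be constructed in time $(Lt)^{O(t)}$.

**Lemma 9.** *In a yes-instance, $d(H)\le\Lambda\sqrt{3/t}$. In a no-instance, $d(H)\ge\delta\Lambda/(12B)$.*

*Proof.* *Yes-instances.* Take $b$ from Lemma 6 and write $b(y)=(b(y_1),\dots,b(y_t))$. The *active gate* of a state $(y,a,i)$ is $c(y,a,i)$ if the state lies in no group. Otherwise, it is the port $q_{y_j}^{b(y_j)}$ of its gadget.

Inside every gadget, we take the pairs of Lemma 6. They miss only the active gates. We pair the active gate of $(y,a,i)$ with the target $x(y,a+b(y),i)$ whenever that target exists. All these pairs are vertex-disjoint edges.

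To order the pairs, we assign heights to the vertices.

- The target $x(y,a,i)$ has height $\langle a,b(y)\rangle-(t-1)$.
- The gate $c(y,a,i)$ has height $\langle a,b(y)\rangle$.
- All vertices in the gadget of a state $(y,a,i)$ have height $\langle a,b(y)\rangle$.

The last rule is well defined: the states of a group differ only in $y_j$, and $a_j=0$.

Consider an edge from a gate of the state $(y,a,i)$ to the target $x(y,a+\tau,i)$. The height of the target minus that of the gate is
$$\langle\tau,b(y)\rangle-(t-1).$$
This equals $1$ if $\tau=b(y)$, and is at most $-1$ otherwise. The edges with $\tau=b(y)$ are exactly the pairs we chose for the active gates. So a target is one level above its partner and strictly below all its other neighbors.

Sort the pairs by the height of their non-gate vertex. Break ties so that the order of Lemma 6 is kept inside each gadget. Let $(p,u)$ be a pair, and let $u'\ne u$ be a neighbor of $p$ that occurs in the list. We check that $u'$ precedes $u$.

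- If $u'$ is a target, then it is strictly lower than $p$, whereas $u$ is at least as high as $p$.
- If $u'$ lies in the gadget of $p$ and $u$ is a target, then $u'$ has the height of $p$, whereas $u$ is higher.
- If both $u'$ and $u$ lie in the gadget of $p$, then $u'$ precedes $u$ by Lemma 6.

Hence the list is a forcing sequence. The only non-gate vertices it misses are the targets $x(y,a,i)$ with $i>\mu(a-b(y))$. By Lemma 8, there are at most $K\sqrt{3/t}$ of them for each $y$. Lemma 2 gives $d(H)\le\Lambda\sqrt{3/t}$.

*No-instances.* Take a longest forcing sequence of $H$. Its pairs inside one gadget form a forcing sequence of $\Gamma$. By Lemma 7, these pairs miss at least $\delta|W|/3\ge\delta L/(3B)$ vertices of the gadget that are not ports. Such vertices have no neighbor outside the gadget, so the whole sequence misses them too.

By Lemma 8, at least half of the states lie in groups, so there are at least $\Lambda/(2L)$ gadgets. Lemma 2 now gives
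$$2d(H)\ge\frac{\Lambda}{2L}\cdot\frac{\delta L}{3B}=\frac{\delta\Lambda}{6B}.\qquad∎$$

## 5 Zero Forcing and Its Variants Are Hard to Approximate

Lemma 9 provides a gap of order $\sqrt t$ on instances of size $(Lt)^{O(t)}$. Different choices of $t$ yield our three bounds.

**Theorem 10.** *The following hold for Zero Forcing on graphs of maximum degree four.*

1. *For every constant $r$, approximation within ratio $r$ is NP-hard.*
2. *For every $\varepsilon\in(0,1/2)$, no polynomial-time algorithm has ratio $(\log n)^{1/2-\varepsilon}$ unless $\mathrm{NP}\subseteq\mathrm{QP}$.*
3. *There is a constant $c>0$ such that no polynomial-time algorithm has ratio $c\sqrt{\log n/\log\log n}$ for all large $n$, unless ETH fails.*

*Proof.* We use only the following consequence of Lemma 5. There is a constant $C$ and a polynomial-time map that takes a balanced instance $H$, with maximum degree at most three and at least two gates, to a graph $G$ and a number $\lambda>0$ such that
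$$\lambda\,d(H)/C\ \le\ \operatorname{opt}(G)\ \le\ C\lambda\,(d(H)+1).\tag{$*$}$$

Apply Lemma 9, then Lemma 3, and then this map. The construction takes time $(Lt)^{O(t)}$, and $\log n=O(t\log(Lt))$. Since $\Lambda\sqrt{3/t}\ge1$, we obtain
$$\operatorname{opt}(G)\le2C\lambda\Lambda\sqrt{3/t}\quad\text{in a yes-instance},$$
$$\operatorname{opt}(G)\ge\frac{\delta\lambda\Lambda}{12BC}\quad\text{in a no-instance}.$$
Both bounds can be computed from the construction. Their quotient is $c_0\sqrt t$ for a constant $c_0>0$. Any ratio below $c_0\sqrt t$ thus decides the problem of Theorem 1.

*Constant ratio.* Choose a constant $t\geq2$ with $c_0\sqrt t>r$. The reduction then runs in polynomial time.

*Quasi-polynomial time.* Choose $t=\lceil(\log L)^{1/\varepsilon}\rceil$. The reduction takes quasi-polynomial time, and $\log n=O(t\log L)=O(t^{1+\varepsilon})$. Hence
$$(\log n)^{1/2-\varepsilon}=O(t^{1/2-\varepsilon/2}),$$
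which is below $c_0\sqrt t$ for all large $L$.

*ETH.* Start from a 3-SAT formula with $v$ variables, so that $L=v^{O(1)}$, and choose $t=\lceil\sqrt v\rceil$. Then $\log n=O(t\log t)$, and therefore $\log n/\log\log n=O(t)$. If $c$ is small enough, the assumed ratio is below $c_0\sqrt t$. This decides the formula in time $2^{O(\sqrt v\log v)}$, contradicting ETH. ∎

To transfer Theorem 10 to another problem, it suffices to establish $(*)$ for it. For Imbalance, we recycle the gates through hub vertices instead of tracks.

**Lemma 11.** *From a balanced instance $H$ with maximum degree at most three and $m$ gates, one can construct in polynomial time a graph $G$ with*
$$m\,d(H)/3\le\operatorname{imb}(G)\le m\,(4d(H)+10).$$

*Proof.* We first construct a multigraph. Create hubs $h_0,\dots,h_m$ and copies $H_1,\dots,H_m$ of $H$. Below, $\deg$ denotes the degree in $H$. Join each $u\in U_i$ to $h_{i-1}$ by $\deg(u)$ edges and to $h_i$ by two edges. Join each $p\in P_i$ to $h_{i-1}$ by two edges and to $h_i$ by $\deg(p)$ edges.

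Suppose that an ordering places $h_{i-1}$ before $h_i$. For $u\in U_i$, let $k(u)$ count its earlier neighbors in $H_i$. For $p\in P_i$, let $k(p)$ count its later neighbors in $H_i$. A vertex $v$ of $H_i$ that lies between the two hubs has imbalance $|2k(v)-2|$. Any other vertex $v$ of $H_i$ has positive imbalance, since at least $\deg(v)+2$ of its $2\deg(v)+2$ edges go to the same side.

*Forcing sequence to ordering.* Use the order $h_0,H_1,h_1,\dots,H_m,h_m$ and a longest forcing sequence of $H$. Inside each copy, list the missed vertices of $U$, then $p_1,u_1,p_2,u_2,\dots$, and finally the missed gates. Every vertex of the sequence has $k=1$, and each of the $2d(H)$ missed vertices has $k=0$. A hub has $|E(H)|+2m\le5m$ edges to each adjacent copy, so only the two outer hubs have positive imbalance. The total is at most $4m\,d(H)+10m$.

*Ordering to forcing sequence.* Fix an ordering and a copy $H_i$. Reversing the ordering changes no imbalance, so assume that $h_{i-1}$ precedes $h_i$. Every vertex of $H_i$ with imbalance zero has $k=1$.

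Take the edges $pu$ of $H_i$ in which both ends have imbalance zero and the gate $p$ precedes $u$. They are vertex-disjoint. Sorted by the position of $u$, they form a forcing sequence, because each of their gates has only one later neighbor in $H_i$.

If this sequence misses $u\in U_i$, then $u$ or one of its neighbors in $H_i$ has positive imbalance. A vertex with positive imbalance accounts for at most three such $u$. By Lemma 2, at least $d(H)/3$ vertices of $H_i$ have positive imbalance. Summing over the copies gives the lower bound.

*Removing parallel edges.* Subdivide each hub edge once. If a subdivision vertex does not lie between its two neighbors, moving it there lowers its own imbalance by two. This raises the imbalance of at most one neighbor, by at most two. Some optimal ordering therefore places all subdivision vertices between their neighbors, so the optimum is unchanged. ∎

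**Theorem 12.** *All three statements of Theorem 10 hold for Power Dominating Set on graphs of maximum degree four, for Skew Forcing on bipartite graphs of maximum degree three, and for the imbalance and the brush number of simple graphs.*

*Proof.* We verify $(*)$ in each case.

*Power Dominating Set.* Every zero forcing set is a power dominating set, and the closed neighborhood of a power dominating set is a zero forcing set. At maximum degree four, this gives $Z(G)/5\le\gamma_P(G)\le Z(G)$. Hence the graph of Lemma 5 satisfies $(*)$.

*Skew Forcing.* We show that $Z^-(H)=2d(H)$. In a skew forcing process, the forces from $P$ to $U$ form a forcing sequence in chronological order. So at least $d(H)$ vertices of $U$ are selected, and by symmetry at least $d(H)$ vertices of $P$. Conversely, select the $2d(H)$ vertices missed by a longest forcing sequence. The gates force their partners in the order of the sequence. Then the partners force the gates in reverse order.

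*Imbalance and brush number.* Use Lemma 11 and the fact that the brush number equals $\operatorname{imb}(G)/2$ [12]. ∎

**A Comparison: Directed Feedback Vertex Set.** Feedback sets have been used to prove NP-hardness of a related covering problem [8]. In our framework, the connection preserves the optimum exactly. Together with Lemmas 3 and 5, this transfers hardness of approximation from DFVS to Zero Forcing, with a constant loss in the ratio and a polynomial increase in size.

**Proposition 13.** *Every loopless digraph $D$ can be transformed in polynomial time into a balanced instance $H$ such that $d(H)$ is the size of a minimum feedback vertex set of $D$.*

*Proof.* For each vertex $v$, create vertices $u_v,u'_v\in U$ and gates $p_v,p'_v$. Join $p'_v$ to $u_v$ and $u'_v$. Join $p_v$ to $u_v$, and to both $u_w$ and $u'_w$ for every arc $w\to v$.

Given a feedback vertex set $F$, select $u_v$ for all $v\in F$. For these vertices, $p'_v$ forces $u'_v$. Then, in a topological order of $D-F$, each $p_v$ forces $u_v$ and each $p'_v$ forces $u'_v$.

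Conversely, given a solution $S$, let $F$ contain those $v$ for which $u_v$ or $u'_v$ is selected. Let $v\notin F$. Every gate other than $p_v$ is adjacent to both or neither of $u_v$ and $u'_v$. The first of them to become marked is therefore $u_v$, and it is forced by $p_v$. At that time, $u_w$ is marked for every arc $w\to v$. The marking times thus increase along the arcs of $D-F$, so $D-F$ is acyclic, and $|F|\le|S|$. ∎

## 6 Conclusion

We show that the zero forcing number has no constant-factor approximation unless $\mathrm P=\mathrm{NP}$. Under standard stronger assumptions, the excluded ratio grows almost like $\sqrt{\log n}$. The proof, like [14], views pre-marked vertices as gates, but removes them by recycling rather than exact elimination. Since the gap already holds for balanced forcing, it extends to bounded-degree power domination, skew forcing, imbalance and the brush number.

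Our bounds do not determine the best achievable ratio. The exponent $1/2$ comes from Lemma 8, where a grid of size $t^{O(t)}$ wastes an $O(1/\sqrt t)$ fraction of its gates. A connection scheme with less waste would give a stronger bound. In the other direction, it would be interesting to know whether Zero Forcing admits a polylogarithmic approximation.

The recycling step adds one edge at every vertex of a subcubic instance, so our result for Zero Forcing leaves maximum degree three open. Positive semidefinite forcing [5] is not covered either: there a vertex may force several times, and the counting argument of Section 3.2 no longer applies.
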